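\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\from}{\colon}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\mnd}[1]{\mathbb{#1}}
\newcommand{\demph}[1]{\textbf{#1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\such}{\mathrel{|}}
\newcommand{\iso}{\cong}
\newcommand{\of}{\mathbin{\circ}}
\DeclareMathOperator{\ev}{ev}
\newcommand{\id}{\mathrm{id}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\Meas}{\mathbf{Meas}}
\newcommand{\psub}[1]{\mathbin{+_{#1}}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\two}{\mathbf{2}}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\title{Which convex spaces give rise to the Giry monad?}
\author{Claude}
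\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Avery obtained the Giry monad and its finitely additive variant as codensity monads of particular categories of convex sets, and asked how large such a category can be. We give necessary and sufficient conditions for an arbitrary full subcategory of convex spaces, with the $\sigma$-algebras generated by bounded affine functions, to yield either monad. In particular, each monad has a largest such category. As an example, the unit ball of a separable Banach space of dimension at least two yields the finitely additive monad if the space is reflexive, and the Giry monad otherwise. When other $\sigma$-algebras are allowed, there is still a largest category of convex sets yielding the Giry monad, but no largest category of convex spaces.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A probability measure is a way of taking averages, and affine maps preserve averages. Conversely, one can start with some convex sets and consider all the operations on them that are preserved by affine maps. These operations form a monad, the codensity monad of the forgetful functor to measurable spaces. We determine exactly when this process recovers the probability measures.

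Avery found the first cases in which it does (Theorem~5.8 in \cite{avery}). The cubes $[0,1]^n$ and the affine maps between them give the finitely additive Giry monad. Adjoining the set $d_0$ of null sequences in $[0,1]$ gives the Giry monad \cite{giry}. He also showed that $[0,1]^2$, respectively $d_0$, is enough on its own, and that compact convex subsets of $\reals^n$ may be added. He left open the question of how large a category of convex sets, or of abstract convex spaces, can be while still giving the Giry monad.

Our main theorem (Theorem~\ref{thm:main}) treats every full subcategory of convex spaces, small or large. Each object carries the $\sigma$-algebra generated by its bounded affine functions, which is the one Avery uses in his examples. The codensity monad is the finitely additive Giry monad if and only if every object is compact Hausdorff in the topology of its bounded affine functions and some object has dimension at least two. It is the Giry monad if and only if every probability measure on every object has a unique barycentre there and some object fails to be \emph{tame}. Tameness is a geometric condition. It says that the half-open segment from a point $x$ to any limit of points in the face generated by $x$ stays inside the set.

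These conditions involve one object at a time, so each monad has a largest category giving rise to it, which answers Avery's question. They also explain the role of $d_0$: what matters is that the Banach space $c_0$ is not reflexive (Corollary~\ref{cor:bodies}). Bounded sets in finite dimensions never give the Giry monad. Unless they are all intervals, they give one of exactly three monads (Proposition~\ref{prop:finite}).

One could also try to enlarge the category by using finer $\sigma$-algebras. In Section~\ref{sec:other} we show that nothing is gained for the finitely additive monad. For the Giry monad we extend the criterion to convex sets with any admissible $\sigma$-algebras, and again find a largest category. It does not contain the unit ball of every Banach space. If both finer $\sigma$-algebras and non-cancellative convex spaces are allowed, we prove that no largest category exists. This last setting is the only one in which we do not give a criterion for the Giry monad.

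Other codensity presentations have appeared since \cite{avery}. Van Belle \cite{vanbelle} obtains the two monads from the simplices on countable and on finite sets, with the maps induced by functions. Shirazi \cite{shirazi} uses all stochastic maps between these simplices, and Lenke, Urbat, Milius and Wittrock \cite{lenke} derive such presentations from a general sufficient condition involving duality. The presentations by cubes and by stochastic maps are instances of our main theorem. Van Belle's categories are not full, and we sharpen his result separately: two of his maps, acting on a single simplex, already give the monad, whereas one map never does (Proposition~\ref{prop:two}).

It is well known that barycentres are the structure maps of algebras for measure monads. \'Swirszcz \cite{swirszcz} treats compact convex sets, and Lucyshyn-Wright \cite{lw} treats Banach spaces with enough Pettis integrals. Sturtz has studied the Giry monad using all convex spaces, with a functor that is not the forgetful one \cite{sturtz15}, and using superconvex spaces \cite{sturtz19}. The new steps here are to recover a measure from an operation without assuming that any particular object is present (Proposition~\ref{prop:rep}), and to identify the convex sets that force this measure to be countably additive (Theorem~\ref{thm:tame}).

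\paragraph*{Conventions:}
The category of measurable spaces is $\Meas$, the interval $I=[0,1]$ has its Borel $\sigma$-algebra, and $\nat=\{1,2,\ldots\}$. Countable sets are discrete unless we say otherwise. The characteristic function of $B$ is $\chi_B$ and the Dirac measure at $x$ is $\delta_x$.

A \demph{convex space} is a non-empty algebra for the monad of finitely supported distributions \cite{fritz}. Homomorphisms are called \demph{affine}, and $x\psub{r}y$ stands for $rx+(1-r)y$. A \demph{convex set} is a convex space that embeds in a real vector space. By Stone's theorem \cite{stone}, this is equivalent to being cancellative: $x\psub{r}z=y\psub{r}z$ with $0<r<1$ implies $x=y$. A \demph{category of convex spaces} always means a full subcategory. Banach spaces are real.

\section{Review of the Giry monads and codensity}
\label{sec:review}

This section fixes notation and gives three short lemmas for recognising the Giry monads.

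For a measurable space $\Omega$, let $F\Omega$ be the set of finitely additive probability measures on $\Omega$, with the $\sigma$-algebra generated by the maps $\pi\mapsto\pi(B)$. Push-forward makes $F$ a functor. The unit $\omega\mapsto\delta_\omega$ and the multiplication $\mu(\rho)(B)=\int\pi(B)\diff\rho(\pi)$ make it the \demph{finitely additive Giry monad} $\mnd{F}$. The subspaces $G\Omega$ of countably additive measures form a submonad, the \demph{Giry monad} $\mnd{G}$. For bounded measurable $g$, the integral $\int g\diff\pi$ is linear and monotone in $g$, is measurable in $\pi\in F\Omega$, and obeys the change of variables formula; see Section~2 of \cite{avery}.

The first lemma is in Section~3 of \cite{vanbelle}; compare Proposition~3.6 in \cite{avery}.

\begin{lem}
\label{lem:additive}
Let $\phi\from\Meas(\Omega,I)\to I$ satisfy $\phi(1)=1$, and $\phi(g+g')=\phi(g)+\phi(g')$ whenever $g+g'\leq1$. Then there is a unique $\pi\in F\Omega$ with $\phi(g)=\int g\diff\pi$ for all $g$.
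\end{lem}
\begin{proof}
We must put $\pi(B)=\phi(\chi_B)$. By additivity, $\phi$ is monotone and agrees with the integral on simple functions with rational values. Every $g$ lies between two such functions that differ by at most $1/n$.
\end{proof}

For transformations $G\to G$, the second lemma is a special case of a theorem of Bloch and Fritz \cite{bloch}.

\begin{lem}
\label{lem:rigid}
Let $M$ be $F$ or $G$. The inclusions are the only functions $\theta\from M\Omega\to F\Omega$ natural in $\Omega$. This remains true if $\Omega$ ranges only over finite discrete spaces.
\end{lem}
\begin{proof}
Taking $\Omega=\{0,1\}$, let $u(r)=\theta(r\delta_1+(1-r)\delta_0)(\{1\})$. Naturality along $\chi_B$ gives $\theta(\pi)(B)=u(\pi(B))$ for all $\pi$ and $B$. Measures on three points show that $u$ is additive and $u(1)=1$. So $u(r)=r$, by Lemma~\ref{lem:additive} for a one-point space.
\end{proof}

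Let $U\from\cat{K}\to\Meas$ be a functor. An \demph{operation} of arity $\Omega$ is a family of functions
\[
\alpha_c\from\Meas(\Omega,Uc)\to Uc
\]
natural in $c\in\cat{K}$. The \demph{codensity monad} $\mnd{T}^U$ is the pointwise right Kan extension of $U$ along itself; see \cite{leinster} and Section~4 of \cite{avery}. It exists exactly when the operations of each arity $\Omega$ form a small set. That set is then $T^U\Omega$, and its $\sigma$-algebra is generated by the maps $\ev_f(\alpha)=\alpha_c(f)$. The monad structure is determined by
\begin{equation}
\label{eqn:cod}
\ev_f\of T^Ug=\ev_{f\of g},\qquad \ev_f\of\eta=f,\qquad \ev_f\of\mu=\ev_{\ev_f}.
\end{equation}
Each $Uc$ is a $\mnd{T}^U$-algebra with structure map $\ev_{\id}$, and the maps of $\cat{K}$ are homomorphisms. A statement such as $\mnd{T}^U\iso\mnd{G}$ means that $\mnd{T}^U$ exists and that there is some isomorphism of monads.

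A \demph{majority operation} is an operation $m$ of arity $\{1,2,3\}$ such that $m_c(x,x,y)=m_c(x,y,x)=m_c(y,x,x)=x$ always holds.

\begin{lem}
\label{lem:majority}
If $U$ has a majority operation, then $\mnd{T}^U$ is isomorphic to neither $\mnd{F}$ nor $\mnd{G}$.
\end{lem}
\begin{proof}
The image of $m$ along $\chi_{\{i\}}\from\{1,2,3\}\to\{0,1\}$ is $\eta(0)$. An isomorphism would therefore carry $m$ to a probability measure on $\{1,2,3\}$ giving each point mass zero.
\end{proof}

\section{Barycentres}
\label{sec:bary}

Next we attach a compact convex set to each separated convex space, in which all integrals exist. We can then ask which of them lie in the original space.

\begin{defn}
Let $c$ be a convex space, and $A(c)$ the Banach space of bounded affine functions $c\to\reals$ with the supremum norm. We call $c$ \demph{separated} if $A(c)$ separates its points. The \demph{weak $\sigma$-algebra} on $c$ is the one generated by $A(c)$. A $\sigma$-algebra on $c$ is \demph{admissible} if all affine maps $c\to I$ and $I^n\to c$ are measurable.
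\end{defn}

The weak $\sigma$-algebra is the smallest admissible one, and every affine map is measurable for the weak $\sigma$-algebras.

We regard a separated $c$ as a convex subset of the unit ball of $A(c)^*$, by evaluation. Let $\hat{c}$ be its weak$^*$ closure, a compact convex set, and let $E(c)$ be its norm-closed linear span. A continuous functional on $E(c)$ is determined by its restriction to $c$, which lies in $A(c)$. Hence the weak topology of $E(c)$ is the restriction of the weak$^*$ topology.

\begin{lem}
\label{lem:ball}
Let $c$ be separated. The unit ball of $A(c)^*$ is the convex hull of $\hat{c}\cup-\hat{c}$. If $\hat{c}\subseteq E(c)$, then $E(c)=A(c)^*$ and this space is reflexive.
\end{lem}
\begin{proof}
The convex hull is weak$^*$ compact, and the supremum of $a\in A(c)$ over it is $\|a\|$. So it is the unit ball, by the Hahn--Banach theorem. If $\hat{c}\subseteq E(c)$, this ball lies in $E(c)$ and is weakly compact there.
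\end{proof}

Let $c$ be separated, with an admissible $\sigma$-algebra. For measurable $f\from\Omega\to c$ and $\pi\in F\Omega$, define $\int f\diff\pi\in A(c)^*$ by
\[
\Bigl(\int f\diff\pi\Bigr)(a)=\int a\of f\diff\pi .
\]
By the Hahn--Banach theorem it lies in the weak$^*$ closed convex hull of $f(\Omega)$, and so in $\hat{c}$. The \demph{barycentre} of a measure on $c$ is the integral of the identity. If $h\from c\to c'$ is an affine map of separated spaces, then $a'\of h\in A(c)$ for all $a'\in A(c')$, and so
\begin{equation}
\label{eqn:preserve}
\int f\diff\pi\in c\quad\text{implies}\quad\int h\of f\diff\pi=h\Bigl(\int f\diff\pi\Bigr).
\end{equation}
We say that $\pi\in F\Omega$ \demph{integrates} $c$ if $\int f\diff\pi\in c$ for every measurable $f\from\Omega\to c$. This property passes to push-forwards of $\pi$.

\begin{defn}
A convex space $c$ is
\begin{itemize}
\item \demph{reflexive} if it is separated and $c=\hat{c}$;
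\item \demph{Pettis} if it is separated and contains the barycentre of every countably additive probability measure on its weak $\sigma$-algebra;
\item \demph{$\sigma$-convex} if it is separated and contains $\sum_n r_nx_n\in E(c)$ whenever $x_n\in c$, $r_n\geq0$ and $\sum_n r_n=1$.
\end{itemize}
\end{defn}

Each condition implies the next. By change of variables, a separated $c$ with its weak $\sigma$-algebra is Pettis if and only if every countably additive probability measure integrates it.

\begin{lem}
\label{lem:reflexive}
Let $c$ be separated, with an admissible $\sigma$-algebra. Then $c$ is reflexive if and only if every finitely additive probability measure integrates it.
\end{lem}
\begin{proof}
All integrals lie in $\hat{c}$. Conversely, each $\xi\in\hat{c}$ is the weak$^*$ limit of an ultrafilter on $c$, and the corresponding $\{0,1\}$-valued measure has barycentre $\xi$.
\end{proof}

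A \demph{body} in a Banach space $X$ is a closed bounded convex subset $c$ such that $c-c$ is a neighbourhood of $0$. It need not have interior points. Closed unit balls, cubes and $d_0\subseteq c_0$ are bodies. After translation into a suitable subspace, so are the compact convex subsets of $\reals^n$ and the simplex $G\nat\subseteq\ell^1$.

\begin{prop}
\label{prop:body}
\begin{enumerate}[(i)]
\item Let $c$ be a bounded convex subset of a Banach space $X$ such that $c-c$ is a neighbourhood of $0$. Then restriction gives $\reals\oplus X^*\iso A(c)$, and $x\mapsto(1,x)$ gives $E(c)\iso\reals\oplus X$.
\item A convex space is reflexive if and only if it is isomorphic to a body in a reflexive Banach space.
\item A body in a separable Banach space is Pettis, and its weak $\sigma$-algebra is its Borel $\sigma$-algebra.
\end{enumerate}
\end{prop}
\begin{proof}
(i) We argue as Avery does for $d_0$ (Proposition~5.5 in \cite{avery}). Each $a\in A(c)$ has a unique affine extension to $X$. Its linear part is bounded on $c-c$, and so continuous. Thus restriction is a bounded bijection, hence an isomorphism. Its adjoint identifies $A(c)^*$ with $\reals\oplus X^{**}$ and $x\in c$ with $(1,x)$. These points span $\reals\oplus X$.

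(ii) A body in a reflexive space is weakly compact, so $c=\hat{c}$ by (i). Conversely, let $c=\hat{c}$. By Lemma~\ref{lem:ball}, the space $X=\{\xi\in A(c)^*\such\xi(1)=0\}$ is reflexive and has unit ball $\frac12(c-c)$. So $c-x$ is a body in $X$ for any $x\in c$.

(iii) In a separable Banach space the continuous functionals generate the Borel $\sigma$-algebra. By (i), the barycentre of a Borel probability measure on $c$ is the Bochner integral of the identity, which lies in the closed convex set $c$.
\end{proof}

\section{Tame convex sets}
\label{sec:tame}

We now identify the $\sigma$-convex sets that can be integrated only by countably additive measures.

The \demph{face generated by} a point $x$ of a convex set $c$ is
\[
c[x]=\{y\in c\such x=y\psub{r}z\text{ for some }z\in c\text{ and }0<r\leq1\}.
\]
It is convex, and $x\in c[x']$ implies $c[x]\subseteq c[x']$.

\begin{defn}
A separated convex space $c$ is \demph{tame} if $x\psub{r}y\in c$ whenever $x\in c$, the point $y\in\hat{c}$ lies in the weak$^*$ closure of $c[x]$, and $0<r\leq1$.
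\end{defn}

Reflexive convex spaces are tame, as are bounded intervals and the open unit ball of a Hilbert space.

\begin{thm}
\label{thm:tame}
Let $c$ be $\sigma$-convex, with any admissible $\sigma$-algebra. Then $c$ is tame if and only if it is integrated by some finitely additive probability measure that is not countably additive. In that case the Banach space $E(c)$ is reflexive.
\end{thm}
\begin{proof}
Suppose $c$ is tame. Choose $\nu\in F\nat$ vanishing on finite sets, and put $\pi=\frac12\sum_n2^{-n}\delta_n+\frac12\nu$. Given a sequence $(x_n)$ in $c$, let $x=\sum_n2^{-n}x_n$. By $\sigma$-convexity, $x\in c$ and every $x_n$ lies in $c[x]$. Hence $y=\int x_n\diff\nu(n)$ is in the weak$^*$ closure of $c[x]$, and $\int x_n\diff\pi(n)=x\psub{1/2}y\in c$. So $\pi$ integrates $c$.

Conversely, suppose $\pi$ integrates $c$ and is not countably additive. There is a countable measurable partition whose parts have total mass less than $1$. Pushing forward, we may assume that $\pi\in F\nat$ and
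\[
\pi=\sum_np_n\delta_n+t\nu,
\]
where $p_n=\pi(\{n\})$, $t=1-\sum_np_n>0$, and $\nu\in F\nat$ vanishes on finite sets. This is the Yosida--Hewitt decomposition of $\pi$ \cite{yh}. We proceed in three steps.

\emph{Step 1: the norm closure of $c$ is weakly compact.} We use \v{S}mulian's theorem \cite{smulian}: a closed bounded convex subset of a Banach space is weakly compact if every decreasing sequence of its non-empty closed convex subsets has a common point. Given such a sequence $(K_n)$, choose $k_n\in K_n$ and $x_n\in c$ with $\|x_n-k_n\|\to0$. The point
\[
\xi=\int x_n\diff\nu(n)=\frac1t\Bigl(\int x_n\diff\pi(n)-\sum_np_nx_n\Bigr)
\]
lies in $E(c)$. Since $\nu$ vanishes on finite sets, for all $a\in A(c)$ and $m\in\nat$ we have
\[
\xi(a)=\int k_n(a)\diff\nu(n)\leq\sup_{k\in K_m}k(a).
\]
So $\xi$ lies in every $K_m$, by the Hahn--Banach theorem in $E(c)$.

It follows that $\hat{c}\subseteq E(c)$, so $E(c)$ is reflexive by Lemma~\ref{lem:ball}. It also follows that the weak$^*$ closure of a convex subset of $c$ is its norm closure.

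\emph{Step 2: if $x\in c$ and $y$ is in the closure of $c[x]$, then $(1-\frac t2)x+\frac t2y\in c$.} Choose $y_k\in c[x]$ converging to $y$ in norm, and write
\[
x=\epsilon_ky_k+(1-\epsilon_k)z_k,\qquad z_k\in c,\quad 0<\epsilon_k\leq1.
\]
We integrate a sequence that runs through the $y_k$ so slowly that their weights can be absorbed into $x$. Choose $n_1<n_2<\cdots$ with $\sum_{n\geq n_k}p_n\leq2^{-k}\epsilon_k$. Put $w_n=x$ for $n<n_1$, and $w_n=y_k$ for $n_k\leq n<n_{k+1}$. Let $q_0$ and $q_k$ be the sums of the $p_n$ over these ranges. Since $w_n\to y$ in norm,
\[
u=\int w_n\diff\pi(n)=q_0x+\sum_{k\geq1}q_ky_k+ty,
\]
and $u\in c$. Set $\lambda_k=q_k/\epsilon_k$, so that $q_k\leq\lambda_k\leq2^{-k}$ and $\lambda_kx=q_ky_k+(\lambda_k-q_k)z_k$. Then
\[
u+\sum_{k\geq1}(\lambda_k-q_k)z_k=\Bigl(q_0+\sum_{k\geq1}\lambda_k\Bigr)x+ty.
\]
The coefficients on each side are non-negative and have the same sum $\lambda\in[1,2]$. Dividing by $\lambda$ and using $\sigma$-convexity gives $(1-\frac t\lambda)x+\frac t\lambda y\in c$. The required point lies between this one and $x$.

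\emph{Step 3: $c$ is tame.} With $x$ and $y$ as in Step~2, let $x(s)=(1-s)x+sy$ and $s^*=\sup\{s\in I\such x(s)\in c\}$. Then $s^*>0$. For $0\leq s<s^*$ we have $x(s)\in c$ and $x\in c[x(s)]$, so $y$ is in the closure of $c[x(s)]$. Applying Step~2 to $x(s)$ and $y$ gives
\[
s+(1-s)t/2\leq s^*.
\]
Letting $s$ tend to $s^*$ shows that $s^*=1$.
\end{proof}

Reflexivity of $E(c)$ does not imply tameness. For example, let
\[
c=\{(x_0,x_1,\ldots)\in\ell^2\such\|x\|\leq1,\ x_0>0\}\cup\{(0,z_1/2,z_2/4,\ldots)\such z\in d_0\}.
\]
This set is $\sigma$-convex, and $E(c)\iso\reals\oplus\ell^2$. Let $x$ be the point given by $z_n=1/(n+1)$. Changing finitely many $z_n$ to $1$ gives a point of $c[x]$, so $y=(0,1/2,1/4,\ldots)$ is in the closure of $c[x]$. But $x\psub{1/2}y\notin c$.

\section{Convex spaces and the Giry monads}
\label{sec:main}

We are ready to classify the categories of convex spaces that give the Giry monads.

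Let $\cat{K}$ be a category of convex spaces. An \demph{admissible functor} $U\from\cat{K}\to\Meas$ is a choice of admissible $\sigma$-algebra on each object for which all the maps of $\cat{K}$ are measurable. The weak $\sigma$-algebras always give one, denoted by $W$. By Proposition~\ref{prop:body}~(iii), it agrees with the forgetful functors of \cite{avery} where these are defined.

\begin{thm}
\label{thm:main}
Let $\cat{K}$ be any category of convex spaces.
\begin{enumerate}[(i)]
\item $\mnd{T}^W\iso\mnd{F}$ if and only if every object of $\cat{K}$ is reflexive and some object has dimension at least two.
\item $\mnd{T}^W\iso\mnd{G}$ if and only if every object of $\cat{K}$ is Pettis and some object is not tame.
\end{enumerate}
\end{thm}

The proof rests on the following description of the codensity monad. We allow any admissible functor, since Section~\ref{sec:other} needs this generality.

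\begin{prop}
\label{prop:rep}
Let $U\from\cat{K}\to\Meas$ be admissible. Suppose that every object is separated and that some object has dimension at least two. Then $\mnd{T}^U$ exists, and there is a morphism of monads $\theta\from\mnd{T}^U\to\mnd{F}$ determined by
\[
\alpha_c(f)=\int f\diff\theta(\alpha).
\]
It maps $T^U\Omega$ bijectively onto the set of $\pi\in F\Omega$ that integrate every object. If $U=W$, it is an isomorphism onto this subspace of $F\Omega$.
\end{prop}
\begin{proof}
Let $b$ be an object of dimension at least two, and choose an injective affine map $j\from I^2\to b$. The functions $a\of j$ with $a\in A(b)$ form a vector space of affine functions on $I^2$ that contains the constants and separates points. It therefore contains all affine functions, and we choose $a_1,a_2\in A(b)$ such that $a_i\of j$ is the $i$th coordinate.

Let $\alpha$ be an operation of arity $\Omega$. We claim that for $f\from\Omega\to Uc$ and $a\in A(c)$, the number $a(\alpha_c(f))$ depends only on the function $a\of f$. Suppose $a\of f=a'\of f'$, where $f'\from\Omega\to Uc'$ and $a'\in A(c')$. Choose an injective affine map $k$ into $b$ from a compact interval containing the images of $a$ and $a'$. Then $k\of a$ and $k\of a'$ are maps of $\cat{K}$, so
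\[
k(a(\alpha_c(f)))=\alpha_b(k\of a\of f)=\alpha_b(k\of a'\of f')=k(a'(\alpha_{c'}(f'))).
\]
This proves the claim, and we write $\phi(a\of f)=a(\alpha_c(f))$.

Given $g,g'\in\Meas(\Omega,I)$, the map $f=j\of(g,g')$ is measurable, with $g=a_1\of f$ and $g'=a_2\of f$. So $\phi$ is defined on $\Meas(\Omega,I)$. Taking $a=a_1+a_2$ shows that it is additive, and taking $a=1$ gives $\phi(1)=1$.

To see that $\phi(g)\in I$, let $\epsilon>0$. Choose $x,y\in b$ at which $a_1$ is close to its infimum and its supremum. Rescaling and translating $a_1$ gives $a\in A(b)$ with $a(x)=0$, $a(y)=1$ and $-\epsilon\leq a\leq1+\epsilon$. Now $g=a\of f$ for the measurable map $f=(1-g)x+gy$, so $-\epsilon\leq\phi(g)\leq1+\epsilon$.

By Lemma~\ref{lem:additive}, $\phi$ is integration against some $\pi\in F\Omega$. The affine maps $c\to I$ span $A(c)$, so $\alpha_c(f)=\int f\diff\pi$ for all $c$ and $f$. In particular $\pi$ integrates every object. It is unique, since every $\chi_B$ has the form $a\of f$, and we put $\theta(\alpha)=\pi$. Conversely, a measure that integrates every object defines an operation, by (\ref{eqn:preserve}). This proves the bijection, and hence the existence of $\mnd{T}^U$.

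Write $\chi_B=a\of f$, so that $\theta(\alpha)(B)=a(\ev_f(\alpha))$. This shows that $\theta$ is measurable. For measurable $g\from\Omega'\to\Omega$, $\alpha'\in T^U\Omega'$, $\omega\in\Omega$ and $\gamma\in T^UT^U\Omega$, the equations (\ref{eqn:cod}) give
\begin{align*}
\theta(T^Ug(\alpha'))(B)&=a(\ev_{f\of g}(\alpha'))=\theta(\alpha')(g^{-1}B),\\
\theta(\eta(\omega))(B)&=a(f(\omega))=\delta_\omega(B),\\
\theta(\mu(\gamma))(B)&=\int a\of\ev_f\diff\theta(\gamma)=\int\theta(\alpha)(B)\diff\theta(\gamma)(\alpha).
\end{align*}
So $\theta$ is a morphism of monads. Finally, if $U=W$, the $\sigma$-algebra of $T^U\Omega$ is generated by the maps $\alpha\mapsto a(\ev_f(\alpha))=\int a\of f\diff\theta(\alpha)$. These are measurable functions of $\theta(\alpha)\in F\Omega$.
\end{proof}

\begin{lem}
\label{lem:onto}
Let $U\from\cat{K}\to\Meas$ be admissible, with every object separated. Suppose $\mnd{T}^U\iso\mnd{M}$, where $\mnd{M}$ is $\mnd{F}$ or $\mnd{G}$. Then some object has dimension at least two, and $\theta$ is an isomorphism from $\mnd{T}^U$ onto $\mnd{M}\subseteq\mnd{F}$.
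\end{lem}
\begin{proof}
If every object had dimension at most one, then taking the middle one of three points would be a majority operation, contrary to Lemma~\ref{lem:majority}. So $\theta$ is defined. The composite $M\iso T^U\to F$ is the inclusion, by Lemma~\ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Suppose that $\mnd{T}^W\iso\mnd{M}$, where $\mnd{M}$ is $\mnd{F}$ or $\mnd{G}$. If an object $c$ were not separated, there would be a measurable injection $f\from\Omega\to Wc$ from the indiscrete space with two points. But $f=\ev_f\of\eta$ factors through $T^W\Omega\iso M\Omega$, which has one point. So every object is separated. By Lemma~\ref{lem:onto}, some object has dimension at least two, and the measures that integrate every object are exactly those belonging to $M$.

If $\mnd{M}=\mnd{F}$, every object is reflexive by Lemma~\ref{lem:reflexive}. If $\mnd{M}=\mnd{G}$, every object is Pettis, and so $\sigma$-convex. The measure constructed at the start of the proof of Theorem~\ref{thm:tame} is not countably additive, and it integrates all tame $\sigma$-convex sets at once. So some object is not tame.

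Conversely, under the conditions in (i), Proposition~\ref{prop:rep} and Lemma~\ref{lem:reflexive} give $\mnd{T}^W\iso\mnd{F}$. Under the conditions in (ii), the object that is not tame has dimension at least two, because a separated convex set of smaller dimension is a bounded interval. So Proposition~\ref{prop:rep} applies. Every countably additive probability measure integrates every object, and by Theorem~\ref{thm:tame} no other element of $F\Omega$ does. Hence $\mnd{T}^W\iso\mnd{G}$.
\end{proof}

\begin{cor}
\label{cor:largest}
The reflexive convex spaces form the largest category with $\mnd{T}^W\iso\mnd{F}$, and the Pettis convex spaces form the largest category with $\mnd{T}^W\iso\mnd{G}$. If a category gives either monad, then so does the full subcategory on some single one of its objects.
\end{cor}
\begin{proof}
The square is reflexive. The set $d_0$ is Pettis and not tame, by Proposition~\ref{prop:body} and Theorem~\ref{thm:tame}. Now apply Theorem~\ref{thm:main}.
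\end{proof}

\begin{cor}
\label{cor:bodies}
Let $\cat{K}$ be a category of bodies in separable Banach spaces, not all of dimension at most one. Then $\mnd{T}^W\iso\mnd{F}$ if all these Banach spaces are reflexive, and $\mnd{T}^W\iso\mnd{G}$ otherwise.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:body}, all the objects are Pettis, and those in reflexive spaces are reflexive. For any other object $c$, the space $E(c)$ is not reflexive, so $c$ is not tame by Theorem~\ref{thm:tame}.
\end{proof}

This contains Theorem~5.8 and Propositions~5.10 and~5.11 of \cite{avery}. Without separability, the closed unit ball of $X$ is Pettis exactly when $X$ has the Pettis integral property \cite{edgar}, meaning that every bounded weakly measurable map from a probability space to $X$ is Pettis integrable. So the ball gives the Giry monad if and only if $X$ has this property and is not reflexive. Fremlin and Talagrand \cite{ft} showed that $\ell^\infty$ does not have the property. Its ball is isomorphic to $I^{\nat}$, so no category containing $I^{\nat}$ has $\mnd{T}^W\iso\mnd{G}$.

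In finite dimensions we can list the monads that occur. Let $P\Omega$ consist of the $\pi\in F\Omega$ for which $\Omega$ is not a countable union of null sets. Let $N\Omega$ consist of those for which every countable union of null sets is null. Then
\[
G\Omega\subseteq N\Omega\subseteq P\Omega\subseteq F\Omega.
\]
For $\Omega=\nat$ all three inclusions are strict, as shown by $\frac12\sum_n2^{-n}\delta_n+\frac12\nu$, by $\frac12\delta_1+\frac12\nu$ and by $\nu$, where $\nu$ vanishes on finite sets. Say that a convex set $c\subseteq\reals^n$ \demph{absorbs its closure} if $x\psub{r}y\in c$ for all $x\in c$, $y\in\overline{c}$ and $0<r\leq1$.

\begin{prop}
\label{prop:finite}
Let $\cat{K}$ be a category of bounded convex subsets of Euclidean spaces, not all of dimension at most one. Then $\theta$ identifies $T^W$ with
\begin{enumerate}[(i)]
\item $F$, if every object is closed;
\item $P$, if every object absorbs its closure but some object is not closed;
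\item $N$, otherwise.
\end{enumerate}
\end{prop}
The closed square, the open square, and the open square with one corner added give the three cases.
\begin{proof}
Here $\hat{c}=\overline{c}$ and integrals are taken coordinatewise. Case (i) is Theorem~\ref{thm:main}~(i). For the others, we find the measures that integrate a given $c$ and apply Proposition~\ref{prop:rep}.

Suppose that $\pi\in N\Omega$, or that $\pi\in P\Omega$ and $c$ absorbs its closure. We show that $\pi$ integrates $c$, by the induction on dimension familiar from the countably additive case. Let $f\from\Omega\to c$ be measurable and $\xi=\int f\diff\pi$. If $\xi$ is in the relative interior of $c$, we are done. Otherwise there is an affine function $a$, non-negative and not identically zero on $c$, with $a(\xi)=0$. Each set $\{a\of f>1/n\}$ is null, so $\Omega'=\{a\of f=0\}$ is not a countable union of null sets. Hence $r=\pi(\Omega')>0$, and the conditional measure $\pi'$ lies in $P\Omega'$. If $\pi\in N\Omega$, then $r=1$ and $\pi'\in N\Omega'$. The set $c'=c\cap a^{-1}(0)$ has smaller dimension, and absorbs its closure if $c$ does. So $x=\int f\diff\pi'$ lies in $c'$ by induction. Since $\xi=x\psub{r}y$ for some $y\in\overline{c}$, we have $\xi\in c$ in both cases.

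Conversely, suppose $\pi\notin N\Omega$ integrates $c$. There are disjoint null sets $B_n$ whose union has measure $s>0$, and we can take $s=1$ if $\pi\notin P\Omega$. Given $x\in c$ and $y\in\overline{c}$, choose $y_n\in c$ converging to $y$. The map equal to $y_n$ on $B_n$ and to $x$ elsewhere has integral $(1-s)x+sy$, which therefore lies in $c$. Iterating shows that $c$ absorbs its closure. If $s=1$, then $c$ is closed.
\end{proof}

Corollary~\ref{cor:largest} reduces the number of objects to one. If fullness is dropped, we can also find the least possible number of generating maps.

\begin{prop}
\label{prop:two}
Let $Z$ be a cyclic group with at least three elements. Let $h_1,h_2\from GZ\to GZ$ be the push-forwards along $n\mapsto n+1$ and along the map fixing $0$ and sending everything else to $1$.
\begin{enumerate}[(i)]
\item The codensity monad of the action of the monoid generated by $h_1$ and $h_2$ is $\mnd{F}$ if $Z$ is finite, and $\mnd{G}$ if $Z$ is infinite.
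\item No action on a measurable space of a monoid with one generator has $\mnd{F}$ or $\mnd{G}$ as its codensity monad.
\end{enumerate}
\end{prop}
\begin{proof}
(i) A measurable map $f\from\Omega\to GZ$ is a family of measurable maps $f_n\from\Omega\to I$ with $\sum_nf_n=1$. Given an operation $\alpha$, let $\phi(g)=\alpha(g\delta_0+(1-g)\delta_1)_0$. Since $\alpha$ commutes with $h_2$, we have $\alpha(f)_0=\phi(f_0)$. Since it commutes with $h_1$, and hence with $h_1^{-1}$, we have $\alpha(f)_n=\phi(f_n)$ for all $n$. In particular
\[
\sum_n\phi(f_n)=1\qquad\text{and}\qquad\phi(0)=\alpha(h_2\of f)_2=h_2(\alpha(f))_2=0.
\]
Therefore $\phi(1)=1$, and $\phi(g)+\phi(g')=1-\phi(1-g-g')=\phi(g+g')$ when $g+g'\leq1$. By Lemma~\ref{lem:additive}, $\alpha$ is coordinatewise integration against some $\pi\in F\Omega$. If $Z$ is infinite, taking the $f_n$ to be the characteristic functions of a partition shows that $\pi\in G\Omega$. Conversely, every such measure defines an operation. The $\sigma$-algebras and monad structures correspond as in the last paragraph of the proof of Proposition~\ref{prop:rep}, with coordinate functions for $a$.

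(ii) Let $h$ be the generator. Let $d(x,y)$ be the least $n\geq0$ with $h^n(x)=h^n(y)$, or $\infty$ if there is none. Put $m(x,y,z)=y$ if $d(y,z)<d(x,y)$, and $m(x,y,z)=x$ otherwise. The majority identities hold. If $h(x)=h(y)$, then $h(m(x,y,z))$ and $m(h(x),h(y),h(z))$ both equal $h(x)$. Otherwise $d(x,y)\geq2$. Applying $h$ replaces $d$ by $\max(d-1,0)$, which then does not affect whether $d(y,z)<d(x,y)$. So $m$ commutes with $h$, and Lemma~\ref{lem:majority} applies.
\end{proof}

\section{Changing the $\sigma$-algebras}
\label{sec:other}

A finer $\sigma$-algebra on $c$ leaves fewer maps $\Omega\to c$ to be integrated, so it might allow more convex spaces into the category. In this section we consider all admissible functors.

Suppose that $U$ is admissible and that $\mnd{T}^U\iso\mnd{M}$, where $\mnd{M}$ is $\mnd{F}$ or $\mnd{G}$. Each object becomes an $\mnd{M}$-algebra $\beta\from MUc\to Uc$, and the maps of $\cat{K}$ are homomorphisms. On finite discrete spaces, convex combinations give natural functions $M\Omega\to T^U\Omega$, which by Lemma~\ref{lem:rigid} agree with the given isomorphism. So $\beta$ sends a finitely supported measure to the corresponding convex combination. The associative law for $\beta$ gives, for $\pi\in M\nat$ and $\rho_n\in MUc$,
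\begin{equation}
\label{eqn:mix}
\beta\Bigl(\int\rho_n\diff\pi(n)\Bigr)=\beta\Bigl(\int\delta_{\beta(\rho_n)}\diff\pi(n)\Bigr),
\end{equation}
where the mixtures are formed setwise. In particular $\beta$ is affine.

\begin{lem}
\label{lem:separated}
In this situation, every object that is a convex set is separated. If $\mnd{M}=\mnd{F}$, every object is a convex set.
\end{lem}
\begin{proof}
Let $c$ be a convex set in $\cat{K}$. The Minkowski functional of $c-c$ is a seminorm on the span of $c-c$. If it is a norm, then $c$ is separated by the Hahn--Banach theorem. So suppose that it vanishes at $v$, and choose $x_n,y_n\in c$ with $x_n-y_n=2^nv$. Put
\[
x=\beta\Bigl(\sum_{n\geq1}2^{-n}\delta_{x_n}\Bigr),\qquad x'=\beta\Bigl(\sum_{n\geq1}2^{-n}\delta_{x_{n+1}}\Bigr),
\]
and define $y$ and $y'$ in the same way. Since $\beta$ is affine, $x-y=v+\frac12(x'-y')$. On the other hand, $x_{n+1}\psub{1/3}y_n=y_{n+1}\psub{1/3}x_n$ for all $n$, so (\ref{eqn:mix}) gives $x'\psub{1/3}y=y'\psub{1/3}x$. That is, $x'-y'=2(x-y)$. Hence $v=0$.

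Now let $\mnd{M}=\mnd{F}$, and suppose $x\psub{r}z=y\psub{r}z$ with $0<r<1$. Using this equation twice in the combination $(rx+rx+(1-r)z)/(1+r)$ shows that it also holds with $2r/(1+r)$ in place of $r$. So it holds for a sequence $r_n\to1$. If $\nu\in F\nat$ vanishes on finite sets, the $\nu$-mixture of the measures $r_n\delta_x+(1-r_n)\delta_z$ is $\delta_x$, and likewise for $y$. So $x=y$ by (\ref{eqn:mix}), and the object is cancellative.
\end{proof}

\begin{defn}
A $\sigma$-algebra $\Sigma$ on a separated convex set $c$ is \demph{barycentric} if it contains the weak $\sigma$-algebra, every $\pi\in G(c,\Sigma)$ has its barycentre $\beta(\pi)$ in $c$, and $\beta\from G(c,\Sigma)\to(c,\Sigma)$ is measurable.
\end{defn}

The weak $\sigma$-algebra is barycentric exactly when $c$ is Pettis.

\begin{thm}
\label{thm:other}
Let $U$ be an admissible functor on a category $\cat{K}$ of convex spaces.
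\begin{enumerate}[(i)]
\item $\mnd{T}^U\iso\mnd{F}$ if and only if $U=W$, every object is reflexive, and some object has dimension at least two.
\item Suppose the objects are convex sets. Then $\mnd{T}^U\iso\mnd{G}$ if and only if every object is separated, all the chosen $\sigma$-algebras are barycentric, and some object is not tame.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Sufficiency is Theorem~\ref{thm:main}. Suppose $\mnd{T}^U\iso\mnd{F}$. By Lemmas~\ref{lem:separated}, \ref{lem:onto} and~\ref{lem:reflexive}, some object has dimension at least two, $\theta$ is invertible, and every object $c$ is reflexive.

It remains to show that $U=W$. Let $\Omega$ be the set $c$ with the discrete $\sigma$-algebra, and $f\from\Omega\to Uc$ the identity. The space $F\Omega$ is compact Hausdorff under setwise convergence, and its measurable subsets are Baire sets. The map $q=\ev_f\of\theta^{-1}\from F\Omega\to Uc$ is measurable. It sends $\pi$ to $\int f\diff\pi$, so it is also a continuous surjection onto $c=\hat{c}$. We use the following fact: if the inverse image of a set under a continuous surjection of compact Hausdorff spaces is a Baire set, then so is the set itself (see Chapter~5 of \cite{lmns}). It shows that every measurable subset of $Uc$ is a Baire set. By the Stone--Weierstrass theorem, the Baire $\sigma$-algebra of $c$ is the weak one.

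(ii) Suppose $\mnd{T}^U\iso\mnd{G}$. By Lemmas~\ref{lem:separated} and~\ref{lem:onto}, the objects are separated and $\theta$ is an isomorphism onto $\mnd{G}$. The barycentre map is then $\ev_{\id}\of\theta^{-1}\from GUc\to Uc$, so each $\sigma$-algebra is barycentric. In particular each object is $\sigma$-convex, and some object is not tame, as in the proof of Theorem~\ref{thm:main}.

Conversely, under the stated conditions Proposition~\ref{prop:rep} and Theorem~\ref{thm:tame} show that $\theta$ is a bijection $T^U\Omega\to G\Omega$. Its inverse is measurable, because $\ev_f\of\theta^{-1}=\beta\of Gf$.
\end{proof}

\begin{cor}
\label{cor:other}
Let $\cat{B}$ be the category of all separated convex sets that have a barycentric $\sigma$-algebra. There is an admissible functor $U$ on $\cat{B}$ with $\mnd{T}^U\iso\mnd{G}$, which gives $d_0$ and the cubes their Borel $\sigma$-algebras. Every category of convex sets having an admissible functor with codensity monad $\mnd{G}$ is contained in $\cat{B}$.
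\end{cor}
\begin{proof}
Give $c\in\cat{B}$ the $\sigma$-algebra generated by all affine maps $h\from c\to(c',\Sigma')$ with $\Sigma'$ barycentric. All maps of $\cat{B}$ are then measurable. This $\sigma$-algebra contains a barycentric one, so all barycentres lie in $c$. For each such $h$, the composite $h\of\beta=\beta\of Gh$ is measurable, where the equality is (\ref{eqn:preserve}). So the new $\sigma$-algebra is barycentric.

Let $e$ be a cube or $d_0$, with its Borel $\sigma$-algebra, and let $S$ be the countable set of points of $e$ with all coordinates in $\{0,1\}$. For $x\in e$, let $\lambda(x)\in GS$ be the distribution of $(\chi_{[0,x_i)}(\tau))_i$, where $\tau$ is uniform on $(0,1)$. The map $\lambda$ is measurable by Fubini's theorem, and $\lambda(x)$ has barycentre $x$ in $e$. Thus every affine $h\from e\to c$ equals $\beta\of G(h|_S)\of\lambda$, and is measurable. This proves admissibility. Taking $h$ to be the identity shows that the new $\sigma$-algebra on $e$ is the Borel one. Since $d_0$ is not tame, Theorem~\ref{thm:other}~(ii) gives the remaining claims.
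\end{proof}

One might expect $\cat{B}$ to consist of all $\sigma$-convex sets. The next result shows that it does not. The map $f$ in its proof is a standard source of examples in Pettis integration; see \cite{edgar}. What needs proof is that no choice of $\sigma$-algebra avoids it.

\begin{prop}
\label{prop:ball}
Let $\kappa$ be the successor cardinal of $2^{\aleph_0}$. Let $X$ be the Banach space of bounded functions $\kappa\to\reals$ that are eventually zero, with the supremum norm. The closed unit ball $c$ of $X$ has no barycentric $\sigma$-algebra.
\end{prop}
\begin{proof}
Suppose $\Sigma$ is barycentric, and fix $B\in\Sigma$. Since $\beta^{-1}(B)$ is measurable, there are countably many $B_n\in\Sigma$ such that the numbers $\pi(B_n)$ determine whether $\beta(\pi)\in B$. For $u,v\in c$, write $u\sim v$ if they lie in the same sets $B_n$. There are fewer than $\kappa$ equivalence classes. Replacing the points of a countable convex combination by equivalent ones does not change whether it lies in $B$.

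Let $L$ be the set of sums $\sum_kr_k(u_k-v_k)$ with $u_k\sim v_k$, $r_k\geq0$ and $s=\sum_kr_k<\infty$. We make two claims.

First, if $\|x\|,\|y\|\leq\frac12$ and $y-x\in L$, then $B$ contains both or neither of $x$ and $y$. By subdividing the segment between them, we may assume that $s\leq\frac14$. Then $z=(x-\sum_kr_kv_k)/(1-s)$ lies in $c$, and the claim follows from
\[
x=(1-s)z+\sum_kr_kv_k,\qquad y=(1-s)z+\sum_kr_ku_k.
\]

Second, any family of $\kappa$ pairwise disjoint bounded subsets of $\kappa$ has a member whose characteristic function lies in $L$. Choose a subfamily $\cat{J}_0$ of size $\kappa$ whose characteristic functions are all equivalent. Given $\cat{J}_k$, split it into pairs and take the union of each pair. Among these unions, choose a family $\cat{J}_{k+1}$ of size $\kappa$ whose characteristic functions are all equivalent. Let $w_k$ be the characteristic function of a member of $\cat{J}_k$. Then $w_{k+1}=w'_k+w''_k$ with $w'_k\sim w_k\sim w''_k$, and so
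\[
w_0=\sum_{k\geq0}\bigl(2^{-k}w_k-2^{-k-1}w_{k+1}\bigr)=\sum_{k\geq0}2^{-k-1}\bigl((w_k-w'_k)+(w_k-w''_k)\bigr)\in L.
\]

Define $f\from\kappa\to c$ by $f(i)=\frac12\chi_{[0,i)}$. If $f^{-1}(B)$ and its complement were both unbounded, there would be $\kappa$ disjoint intervals $[i,i')$ with $f(i)\in B$ and $f(i')\notin B$. By the second claim one of them would have $f(i')-f(i)\in L$, contradicting the first.

So for every $B\in\Sigma$, the point $f(i)$ is eventually in $B$ or eventually outside it. Put $\pi(B)=1$ or $0$ accordingly. This is countably additive because $\kappa$ has uncountable cofinality. Each coordinate of $f(i)$ is eventually $\frac12$, so every coordinate of $\beta(\pi)$ is $\frac12$. No element of $X$ has this property.
\end{proof}

Finally, Corollary~\ref{cor:other} cannot be extended to convex spaces. Let $\two=\{0,1\}$ be the convex space with $0\psub{r}1=1$ for $0<r<1$.

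\begin{prop}
\label{prop:nolargest}
Some category containing $\two$ has an admissible functor with codensity monad $\mnd{G}$, but no category containing both $\two$ and $d_0$ has one. Hence there is no largest category of convex spaces with such a functor.
\end{prop}
\begin{proof}
Let $b$ be the open unit ball of $c_0$. By Proposition~\ref{prop:body}~(i), its weak $\sigma$-algebra is the Borel one and $E(b)$ is not reflexive. It is Pettis, because $\|\int x\diff\pi\|\leq\int\|x\|\diff\pi<1$ for $\pi\in Gb$. So it is not tame, and the category with objects $b$ and $I$ gives $\mnd{G}$.

Adjoin $\two$ with the discrete $\sigma$-algebra. The inverse image of $0$ under an affine map to $\two$ is a face. Faces of cubes are closed, so this $\sigma$-algebra is admissible. The set $b$ has no proper non-empty face, and affine maps from $\two$ to a convex set are constant. So the only new non-constant maps are the identity of $\two$ and $\chi_{(0,1]},\chi_{[0,1)}\from I\to\two$, and these are measurable. An operation extending integration against $\pi\in G\Omega$ must satisfy
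\[
\alpha_{\two}(\chi_B)=\chi_{(0,1]}(\pi(B)).
\]
This formula does define an operation, since a non-negative function has integral zero exactly when it vanishes almost everywhere. It is also measurable in $\pi$. So adjoining $\two$ leaves the codensity monad unchanged.

Now suppose that $\cat{K}$ contains $\two$ and $d_0$, and that $\mnd{T}^U\iso\mnd{G}$. Let $\beta$ denote the resulting algebra structures. The map $h\from d_0\to\two$ that vanishes exactly on the finitely supported sequences is affine, so it is a homomorphism. Let $x=\beta(\sum_n2^{-n}\delta_{e_n})$, where $e_n$ is the $n$th unit vector. Then $h(x)=\beta(\delta_0)=0$. But $\beta$ is affine, so $x_n\geq2^{-n}$ for every $n$, and $h(x)=1$. This is a contradiction.
\end{proof}

\end{document}
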